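\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fs}{\mathrm{fs}}
\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.}\ }{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fully simple stuffed maps and topological recursion]{Fully simple stuffed maps, loop models, and topological recursion}
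\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borot and Garcia-Failde conjectured that exchanging $x$ and $y$ in the topological recursion turns the enumeration of ordinary maps into that of fully simple maps. This is known for usual maps. We settle the two other cases they proposed. For stuffed maps, we prove that the fully simple generating series satisfy the blobbed topological recursion on the exchanged curve, and we give the transformation of the blobs in closed form. Suppose that faces have degree at most $d$ and that the other cells have boundaries of length at most $k\leq d$. Then the blobs are unchanged if $d>3k$, and this threshold is sharp.

It follows that the conjecture for maps with loops is true for $d>3k$ and false for $d\leq 3k$. For the $O(n)$ model on triangulations it fails on every curve with finitely many ramification points. We prove a corrected statement, with the same initial data, which holds for all loop weights.
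\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Counting maps, that is, surfaces assembled from polygons, is a problem shared by combinatorics and random matrix theory. In all genera it is solved by the topological recursion (TR) \cite{EO,Ebook}. Some polygons of a map are marked and serve as boundaries, and the map is \emph{ordinary} if nothing is required of them. Borot and Garcia-Failde \cite{BGF} called a map \emph{fully simple} if its boundaries are simple and have no vertex in common. They found that passing from ordinary to fully simple maps is a combinatorial form of the exchange of $x$ and $y$ in TR.

They considered three classes of maps, which differ by the topology of the inner cells. For each class they treated disks and cylinders, and made a conjecture for the other topologies. The conjecture for usual maps was proved in \cite{BCG} and in \cite{BDKS}. Functional relations between the ordinary and fully simple series of an arbitrary model were obtained in \cite{BDKS,BCGLS}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin \cite{swap} then showed that these relations realize the exchange of $x$ and $y$ on compact curves with the standard Bergman kernel; see \cite{HLW} for an equivariant version.

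The theorem of \cite{swap} does not apply to the two other classes. For maps with loops the bidifferential has additional poles, and for stuffed maps the recursion has additional inputs called blobs. The methods of \cite{swap} carry loop equations across the exchange, so one expects \emph{some} blobs to exist on the fully simple side. What they are, and whether they vanish for maps with loops, has to our knowledge remained open. This article answers both questions.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textit{maps} & \textit{inner cells} & \textit{fully simple series on the exchanged curve}\\
\hline
usual & disks & TR \cite{BCG,BDKS}\\
\hline
with loops & disks and rings & Corollary~\ref{cor:loops} and Theorem~\ref{thm:contour}\\
\hline
stuffed & arbitrary & Theorems~\ref{thm:main} and \ref{thm:threshold}\\
\hline
\end{tabular}
\end{center}

\subsection{Review of the conjecture}

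Let $W_n^{[g]}$ and $X_n^{[g]}$ be the generating series of ordinary and of fully simple maps of genus $g$ with $n$ boundaries. Set
\begin{equation}\label{forms}
\begin{split}
\omega^{\ord}_{g,n}&=\Big(W_n^{[g]}(x_1,\ldots,x_n)+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}\Big)\dd x_1\cdots\dd x_n,\\
\omega^{\fs}_{g,n}&=(-1)^n\Big(X_n^{[g]}(w_1,\ldots,w_n)+\frac{\delta_{g,0}\delta_{n,2}}{(w_1-w_2)^2}\Big)\dd w_1\cdots\dd w_n.
\end{split}
\end{equation}
The sign $(-1)^n$ is absent from \cite{BGF}. It amounts to writing the exchanged curve as $(w,-x)$ instead of $(w,x)$.

In every model, $W_1^{[0]}$ is the disk series of usual maps with renormalized face weights $\tau_j$ (Section~\ref{sec:ordblobs}). The curve $w=W_1^{[0]}(x)$ is thus parametrized by $x(z)=\alpha+\gamma(z+z^{-1})$ and a series $w(z)$ in $z^{-1}$. We substitute $x_i=x(z_i)$ and $w_i=w(z_i)$ in \eqref{forms}, with $z_i$ near $\infty$, and put $B=\omega_{0,2}^{\ord}$. It is shown in \cite{BGF} that $\omega^{\fs}_{0,1}=-x\,\dd w$ and $\omega^{\fs}_{0,2}=B$. The forms $\omega^{\ord}_{g,n}$ obey TR for maps with loops \cite{BE,BEO} and blobbed TR for stuffed maps \cite{Bstuff,BS}; a bijective approach is given in \cite{BGM}.

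\begin{conjecture}[{\cite[\S7]{BGF}}]\label{conj}
{\rm(a)} For maps with loops, the $\omega^{\fs}_{g,n}$ are the TR amplitudes of $(w,-x,B)$.

{\rm(b)} For stuffed maps, they are computed by blobbed TR on the exchanged curve, after some transformation of the blobs.
\end{conjecture}

\subsection{The transformation of the blobs}

Fix $d\geq3$ and suppose that all boundary components of inner cells have length at most $d$. Then $w$ is a polynomial in $z^{-1}$. We call $\tau=(\tau_1,\ldots,\tau_d)$ \emph{admissible} if it is small, $\tau_d\neq0$, and the zeros of $\dd w$ are simple. This is the generic situation. We take $\tau$ admissible and treat the weights of the non-disk cells as formal variables.

Both $x$ and $w$ have a pole at $z=0$, and the whole transformation takes place there. Write
\[
\cA_k=\mathrm{span}(z^{-1},\ldots,z^{-k}),\qquad \langle a,\eta\rangle=\Res_{z=0}a\,\eta,
\]
and let $f_-$ be the polar part of $f$ at $0$. A \emph{system of blobs} is a family of symmetric tensors $\phi_{g,n}\in\cA_d^{\otimes n}$, for $n\geq1$ and $(g,n)\neq(0,1)$. It is encoded by
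\[
\phi(\eta)=\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\langle\phi_{g,n},\eta^{\otimes n}\rangle,
\]
where $\eta$ is a germ of holomorphic $1$-form at $0$. We write $\phi(\partial_a)$ for the differential operator on $\cA_d$ that multiplies $e^{\langle a,\eta\rangle}$ by $\phi(\eta)$. A curve and a system of blobs determine \emph{blobbed amplitudes} (Section~\ref{sec:blobbed}). The $\omega^{\ord}_{g,n}$ are the blobbed amplitudes of $(x,w)$ for an explicit system $\phi$, given in \eqref{phi}.

For $a\in\cA_d$, put $\cL_1(a)=a$ and
\begin{gather*}
\cL_m(a)=\frac1{m!}\,\partial_w^{m-2}\big((\partial_xa)^m\,\partial_wx\big)\quad(m\geq2),\qquad \cL=\sum_{m\geq1}\cL_m,\\
D_0(a)=\sum_{l\geq1,\ m\geq2}\frac{l}{l+m}\big\langle\cL_l(a)_-,\dd\cL_m(a)\big\rangle,\qquad
D_1(a)=-\frac{d-2}{24(d-1)}\ln\Big(1-\lim_{z\to0}\frac{\partial_xa}{w}\Big).
\end{gather*}
The symbol $\doteq$ will mean equality up to a factor independent of $\eta$.

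\begin{theorem}\label{thm:main}
Conjecture~\ref{conj}{\rm(b)} holds. For stuffed maps and all $(g,n)$, the $\omega_{g,n}^{\fs}$ are the blobbed amplitudes of $(w,-x)$ for the system $\check\phi$ defined by
\begin{equation}\label{transf}
e^{\check\phi(\eta)}\doteq e^{\phi(\partial_a)}\exp\Big(\hbar^{-1}\langle\cL(\hbar a),\eta\rangle+\hbar^{-2}D_0(\hbar a)+D_1(\hbar a)\Big)\Big|_{a=0}.
\end{equation}
\end{theorem}

Each $\check\phi_{g,n}$ is a polynomial in finitely many $\phi_{h,m}$, and $\check\phi_{0,2}=\phi_{0,2}$. In a large range the transformation is trivial.

\begin{theorem}\label{thm:threshold}
Suppose that the non-disk cells are those whose boundaries have length at most $k$, where $1\leq k\leq d$.
\begin{itemize}
\item[(i)] If $d>3k$, then $\check\phi=\phi$.
\item[(ii)] If $d\leq3k$, then $\check\phi_{0,3}\neq\phi_{0,3}$ for every admissible $\tau$, even if rings are the only non-disk cells.
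\end{itemize}
\end{theorem}

Formula \eqref{transf} is proved only for $k\leq d$ and admissible $\tau$. This does not restrict what can be counted. A given coefficient of $X_n^{[g]}$ involves finitely many weights, and one may add a face weight $t_d$ with $d>3k$, apply (i), and let $t_d\to0$. Hence blobbed TR on the exchanged curve, with the original blobs, computes every number of fully simple stuffed maps.

\subsection{Maps with loops}

\begin{corollary}\label{cor:loops}
Consider maps with loops whose faces have degree at most $d$ and whose rings have sides of length at most $k$, where $1\leq k\leq d$ and $d\geq3$. For admissible $\tau$ and indeterminate ring weights, Conjecture~\ref{conj}{\rm(a)} holds if and only if $d>3k$. For $d\leq3k$ it already fails in topology $(0,3)$.
\end{corollary}

The standard $O(n)$ model has rings of unbounded length. Let $H^{[g]}_{\ell_1,\ldots,\ell_n}$ be the generating series of fully simple maps with prescribed perimeters.

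\begin{proposition}\label{prop:On}
In the $O(n)$ model on triangulations, the matrix $(H^{[0]}_{\ell_1,\ell_2,1})_{\ell_1,\ell_2\geq1}$ has infinite rank over the field of fractions of the ring of series in the weights. Hence $\omega^{\fs}_{0,3}$ is not a TR amplitude of any curve with finitely many ramification points.
\end{proposition}

This proposition makes no claim about sums over infinitely many ramification points, for which see \cite{Weller}. We give instead a recursion that needs no such sum. It uses the universal expressions $f_{g,n+1}$ of the generalized TR of \cite{gen}, recalled in \eqref{deff}, which involve only amplitudes with smaller $2g-2+n$.

\begin{theorem}\label{thm:contour}
Consider maps with loops with arbitrary formal weights, and with no bound on faces or rings. For $2g-1+n>0$ and $I=\{1,\ldots,n\}$,
\begin{equation}\label{contour}
\omega^{\fs}_{g,n+1}(z,z_I)=\Res_{\zeta=0}B(z,\zeta)\,f_{g,n+1}(\zeta,z_I).
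\end{equation}
Here $f_{g,n+1}$ is built from $\omega^{\fs}$ with $(p,q)=(w,-x)$, and the residue is taken coefficient by coefficient in the weights.
\end{theorem}

So the data $(w,-x,B)$ do determine the fully simple maps with loops, through a universal recursion. For bounded faces and rings, the formal residue collects the zeros of $\dd w$ and also the pole of $B$ at $0$. Conjecture~\ref{conj}(a) omits the second contribution.

\subsection{Application to free probability}

The $H^{[0]}_{\ell_1,\ldots,\ell_n}$ are the higher order free cumulants of the multi-trace matrix ensemble that generates stuffed maps \cite[\S11]{BGF}. In genus $0$, Theorem~\ref{thm:main} therefore provides the scheme asked for there: free cumulants of all orders are computed by blobbed TR.

\part{Maps and recursions}

\section{Objects of study}

\subsection{Generating series}

We follow the definitions of \cite[\S2, \S7]{BGF}. An inner cell of genus $h$ with boundaries of lengths $m_1,\ldots,m_r$ has a symmetric weight $t^h_{m_1,\ldots,m_r}$. The disks are the \emph{faces}, with weights $t_j=t_j^0$. The cylinders are the \emph{rings}, with weights $t^0_{i,j}$. Let $F^{[g]}_{\ell_1,\ldots,\ell_n}$ and $H^{[g]}_{\ell_1,\ldots,\ell_n}$ count connected ordinary and fully simple maps with labelled rooted boundaries. Then
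\[
W_n^{[g]}=\frac{\delta_{g,0}\delta_{n,1}}{x_1}+\sum_{\ell_i\geq1}\frac{F^{[g]}_{\ell_1,\ldots,\ell_n}}{\prod_ix_i^{\ell_i+1}},\qquad
X_n^{[g]}=\frac{\delta_{g,0}\delta_{n,1}}{w_1}+\sum_{\ell_i\geq1}H^{[g]}_{\ell_1,\ldots,\ell_n}\prod_iw_i^{\ell_i-1}.
\]
For any family $\omega=(\omega_{g,n})$ we put
\[
\omega_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n},\qquad \Omega_n=\sum_{\pi}\prod_{J\in\pi}\omega_{|J|}(z_J),\qquad\Omega_0=1,
\]
where $\pi$ runs over the partitions of $\{1,\ldots,n\}$. We call $\Omega_n$ the disconnected version of $\omega_n$.

Let $Z=\exp\sum_g\hbar^{2g-2}F_g(t)$ be the series of closed usual maps, and $\widehat Z$ that of closed stuffed maps. Collect the weights of the non-disk cells in
\[
T(\xi)=\sum_{h\geq0}\hbar^{2h-2}T_h(\hbar\xi),\qquad T_h(\xi)=\sum_{r\geq1+\delta_{h,0}}\frac1{r!}\sum_{m_1,\ldots,m_r}t^h_{m_1,\ldots,m_r}\xi_{m_1}\cdots\xi_{m_r}.
\]
Stuffed maps are obtained from usual maps by
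\begin{equation}\label{stuffing}
\widehat Z\,\Omega_n^{\bullet}=e^{T(\hbar\partial_t)}\big(Z\,\Omega_n^{\bullet,\mathrm{usual}}\big),\qquad\bullet\in\{\ord,\fs\},
\end{equation}
with derivatives at fixed $x_i$, respectively at fixed $w_i$. Indeed, by \cite[\S9]{BGF} both sides are formal integrals, over hermitian matrices of size $\hbar^{-1}$, of an observable independent of the weights. Since $\hbar\partial_{t_j}$ inserts $\mathrm{Tr}\,M^j/j$, the operator turns the one-trace measure into the multi-trace one. The corrections in topologies $(0,1)$ and $(0,2)$ do not depend on the weights and do not affect this identity.

\subsection{Topological recursion}

Let $p,q$ be rational functions of $z$. Assume that the zeros $\rho$ of $\dd p$, called ramification points, are simple, and that $\dd q$ is regular and nonzero there. Let $\iota$ be the local involution of $p$ near $\rho$. The TR amplitudes of $(p,q,B)$ are $\omega_{0,1}=q\,\dd p$, $\omega_{0,2}=B$ and
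\begin{equation}\label{TR}
\omega_{g,n+1}(z,z_I)=\sum_\rho\Res_{\zeta=\rho}\frac{\frac12\int_{\iota\zeta}^{\zeta}B(z,\cdot)}{(q(\zeta)-q(\iota\zeta))\dd p(\zeta)}
\Big(\omega_{g-1,n+2}(\zeta,\iota\zeta,z_I)+{\sum}'\omega_{h,|J|+1}(\zeta,z_J)\,\omega_{h',|J'|+1}(\iota\zeta,z_{J'})\Big).
\end{equation}
The primed sum is over $h+h'=g$ and $J\sqcup J'=I$, without the terms containing $\omega_{0,1}$. When $B$ is not specified, we mean $B_0=\dd z_1\dd z_2/(z_1-z_2)^2$. In that case the stable amplitudes, those with $2g-2+n>0$, have poles only at the ramification points and no residues. Note that $\langle a,B_0(\cdot,z)\rangle=-\dd a_-(z)$.

We also need the following expressions from \cite{swap,gen}, which make sense for any family with $\omega_{0,1}=q\,\dd p$. Let $\varsigma(v)=(e^{v/2}-e^{-v/2})/v$ and $p_i=p(\zeta_i)$, and define
\begin{gather}
\mathcal T_J(\zeta,u)=\sum_{m\geq1}\frac1{m!}\bigg[\prod_{i=1}^m\hbar u\,\varsigma(\hbar u\partial_{p_i})\ \frac{\omega_{m+|J|}(\zeta_1,\ldots,\zeta_m,z_J)-\delta_{m,2}\delta_{J,\emptyset}\frac{\dd p_1\dd p_2}{(p_1-p_2)^2}}{\dd p_1\cdots\dd p_m}\bigg]_{\zeta_i=\zeta},\nonumber\\
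\mathcal E_I=e^{\mathcal T_\emptyset-uq}\sum_{\pi}\prod_{J\in\pi}\mathcal T_J,\qquad
f_{g,n+1}(\zeta,z_I)=-\sum_{r\geq1}(-\partial_q)^{r-1}\Big(\partial_qp\ [u^{r+1}\hbar^{2g+n}]\,\mathcal E_I\Big).\label{deff}
\end{gather}
Here $\pi$ runs over the partitions of $I$, and the sum over $r$ is finite. For instance, $f_{0,3}=-B(\zeta,z_1)B(\zeta,z_2)/(\dd p\,\dd q)$.

\begin{theorem}\label{thm:known}
Let $\omega_{g,n}$ be the TR amplitudes of $(p,q)$.
\begin{itemize}
\item[(i)] {\rm\cite{EO,BEO}} They satisfy the loop equations: for all $I$, the expressions
\begin{gather*}
\omega_{|I|+1}(\zeta,z_I)+\omega_{|I|+1}(\iota\zeta,z_I),\\
\frac1{\dd p(\zeta)^2}\Big(\omega_{|I|+2}(\zeta,\iota\zeta,z_I)+\sum_{J\sqcup J'=I}\omega_{|J|+1}(\zeta,z_J)\,\omega_{|J'|+1}(\iota\zeta,z_{J'})\Big)
\end{gather*}
are holomorphic at the ramification points.
\item[(ii)] {\rm\cite[\S2.3]{gen}} The form $\omega_{g,n+1}+\dd_\zeta f_{g,n+1}$ is holomorphic in $\zeta$ at the ramification points.
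\item[(iii)] {\rm\cite{swap}} If $(q,-p)$ also satisfies our assumptions, then for $g\geq1$ its amplitude of type $(g,1)$ is $\omega_{g,1}+\dd f_{g,1}$.
\item[(iv)] {\rm\cite[Theorem 5.1]{EO}} Suppose that, in an analytic family of such curves, the derivative of $q\,\dd p$ at fixed $p$ is $\langle\Lambda,B_0\rangle$ for a meromorphic germ $\Lambda$ at $0$. Then the derivative of $\omega_{g,n}$ at fixed $p(z_i)$ is $\langle\Lambda,\omega_{g,n+1}\rangle$.
\end{itemize}
\end{theorem}

We use (iv) only in families where the orders of the poles of $p$ and $q$ are constant.

\subsection{The curve of usual maps}

Let $V(x)=x^2/2-\sum_{j\leq d}\tau_jx^j/j$. For small $\tau$, the functions $x(z)=\alpha+\gamma(z+z^{-1})$ and $w(z)=W_1^{[0]}(x(z))\in\cA_{d-1}$ depend analytically on $\tau$. They reduce to $z+z^{-1}$ and $z^{-1}$ at $\tau=0$, and $w(z)+w(1/z)=V'(x(z))$ \cite{Ebook}. Thus
\begin{equation}\label{second}
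w=V'(x)-W_1^{[0]}(x)\sim-\tau_dx^{d-1}\qquad\text{near }z=0.
\end{equation}
The zeros of $\dd x$ are $\pm1$, and those of $\dd w$ tend to $0$ with $\tau$. The latter are simple if $\tau_d$ is the only nonzero weight. So the admissible weights form the complement of a proper analytic subset of a polydisc. From now on, $\omega_{g,n}$ and $\check\omega_{g,n}$ denote the TR amplitudes of $(x,w)$ and $(w,-x)$, except in Section~\ref{sec:blobbed}.

\begin{theorem}[\cite{Ebook}; \cite{BCG,BDKS}]\label{thm:usual}
For usual maps with admissible weights, $\omega^{\ord}_{g,n}=\omega_{g,n}$ and $\omega^{\fs}_{g,n}=\check\omega_{g,n}$.
\end{theorem}

Faces of degrees $1$ and $2$ cause no difficulty here. They are removed by a change of variable $M=x_0+cM'$ in the matrix model. This replaces $(x,w)$ by $(x_0+cx,w/c)$ and preserves the stable amplitudes.

\section{Blobbed topological recursion}\label{sec:blobbed}

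In this section $(p,q)$ is either $(x,w)$ or $(w,-x)$, and $\omega$ is its family of TR amplitudes. We use the presentation of blobbed TR as a convolution, from \cite{BS,blob}.

\subsection{Definition}

For $a\in\cA_d$, set
\[
E_g(a)=\sum_{\substack{m\geq1\\2g-2+m>0}}\frac{\langle a^{\otimes m},\omega_{g,m}\rangle}{m!},\qquad
E(a)=\sum_{g\geq0}\hbar^{2g-2}E_g(\hbar a),\qquad
\omega^a_n=\sum_{m\geq0}\frac{\langle a^{\otimes m},\omega_{n+m}\rangle}{m!}.
\]
Let $\Omega_n^a$ be the disconnected version of $\omega_n^a$.

\begin{definition}\label{def:blobbed}
The \emph{blobbed amplitudes} of $(p,q)$ for a system of blobs $\phi$ form the family $\omega^\phi$ whose disconnected version is
\[
\Omega^\phi_n=\frac{e^{\phi(\partial_a)}\big(e^{E(a)}\Omega^a_n\big)\big|_{a=0}}{e^{\phi(\partial_a)}\,e^{E(a)}\big|_{a=0}}.
\]
\end{definition}

The Feynman expansion gives $\omega^\phi_{0,1}=q\,\dd p$ and $\omega^\phi_{0,2}=B:=B_0+\dd_1\dd_2\phi_{0,2}$. A stable $\omega^\phi_{g,n}$ is a sum over connected bipartite graphs with leaves $z_1,\ldots,z_n$, weighted by the inverse of the number of automorphisms:
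\begin{itemize}
\item[$\bullet$] a white vertex carries a stable $\omega_{h,m}$, and a black vertex carries some $\phi_{h,m}$;
\item[$\bullet$] an edge is the pairing $\langle\cdot,\cdot\rangle$;
\item[$\bullet$] a leaf $z_i$ is either an argument of a white vertex, or is paired with a black vertex through $B_0(\cdot,z_i)$;
\item[$\bullet$] the numbers $2h-2+m$ of the vertices add up to $2g-2+n$.
\end{itemize}
The sum is finite, because every edge has a stable end. If $\phi_{h,m}\in\cA_k^{\otimes m}$ for all $(h,m)$, the stable amplitudes have poles only at the ramification points and at $0$, where the order is at most $k+1$.

\subsection{Loop equations}

Let $\Phi_{g,n+1}(z,z_I)$ be the sum over the graphs in which the leaf $z$ is attached to a stable black vertex.

\begin{proposition}\label{prop:blobbed}
The family $\omega^\phi$ satisfies {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:known}. For $2g-1+n>0$, the difference $\omega^\phi_{g,n+1}-\Phi_{g,n+1}$ equals the right-hand side of \eqref{TR} evaluated on $\omega^\phi$. It also equals
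\[
\sum_\rho\Res_{\zeta=\rho}B(z,\zeta)f_{g,n+1}(\zeta,z_I).
\]
In particular, if all the stable blobs vanish, the $\omega_{g,n}^\phi$ are the TR amplitudes of $(p,q,B)$.
\end{proposition}

\begin{pf}
Let $Q_I[\omega]$ be one of the two expressions in (i), or else
\[
\sum_{r\geq0}\Big(-\dd\frac1{\dd q}\Big)^r\big([u^{r+1}]\mathcal E_I\,\dd p\big).
\]
The coefficient of $\hbar^{2g+n}$ in the latter is $\omega_{g,n+1}+\dd f_{g,n+1}$ for $(g,n)\neq(0,0)$, and zero for $(g,n)=(0,0)$. In all three cases, the product rule gives
\[
Q_I[\omega^a]=\sum_{m\geq0}\frac1{m!}\big\langle a^{\otimes m},Q_{I\sqcup\{m\text{ points}\}}[\omega]\big\rangle.
\]
So $Q_I[\omega^a]$ is holomorphic at the ramification points.

Next, $Q_I^\bullet=\sum_{J\subseteq I}Q_J\,\Omega_{|I\setminus J|}(z_{I\setminus J})$ is \emph{linear} in the family $(\Omega_n)_{n\geq0}$. In the first two cases it is $\Omega(\zeta,z_I)+\Omega(\iota\zeta,z_I)$ and $\Omega(\zeta,\iota\zeta,z_I)/\dd p^2$. In the third, the exponential formula shows that $e^{uq}\sum_J\mathcal E_J\Omega_{|I\setminus J|}$ is given by the same formula as $\mathcal T_I$, with three changes. The term $m=0$ is included, $\omega$ is replaced by $\Omega$, and the subtraction of $\dd p_i\dd p_j/(p_i-p_j)^2$ is made by inclusion--exclusion over sets of disjoint pairs. This is again linear in $\Omega$.

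Therefore $Q_I^\bullet$ commutes with the operation in Definition~\ref{def:blobbed}, and $Q^\bullet_I[\omega^\phi]$ is holomorphic at the ramification points. By induction on $|I|$, so is $Q_I[\omega^\phi]$.

Now write $\omega^\phi_{g,n+1}=P+P'+\Phi_{g,n+1}$. Here $P$ collects the graphs with $z$ on a white vertex, and $P'$ those with $z$ on a black vertex of type $(0,2)$. As a form in $z$, $P$ has poles only at the ramification points, without residues, while $P'$ and $\Phi_{g,n+1}$ have poles only at $0$. Removing the bivalent vertex and using the residue theorem, we get
\[
P'(z)=-\Res_{\zeta=0}\dd_z\phi_{0,2}(z,\zeta)P(\zeta)=\sum_\rho\Res_{\zeta=\rho}\dd_z\phi_{0,2}(z,\zeta)P(\zeta).
\]
Hence $P+P'=\mathcal P\omega^\phi_{g,n+1}$, where
\[
\mathcal P\eta(z)=\sum_\rho\Res_{\zeta=\rho}\Big(\int_\rho^\zeta B(z,\cdot)\Big)\eta(\zeta).
\]
This projection depends only on the polar parts of $\eta$ at the ramification points. Computing these polar parts from the loop equations gives \eqref{TR}, as in \cite{BEO,BS}. Computing them from (ii) and integrating by parts gives the second formula.
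\end{pf}

\part{The exchange of $x$ and $y$}

\section{Deformations of the spectral curve}

By \eqref{stuffing}, we must understand how both families of usual maps depend on the face weights. We show that they depend on them in the same way, up to a change of coordinates on the space of weights. This idea goes back to the $p$--$q$ duality of \cite{KM}.

\subsection{Two systems of coordinates}

Fix an admissible $\tau$. For small $s\in\mathbb C^d$, let $S(x)=\sum_js_jx^j/j$. Let $(x_s,w_s)$ be the curve with weights $\tau+s$, and let $\omega_{g,n}[s]$ and $\check\omega_{g,n}[s]$ be its two families of amplitudes.

Near $0$ there are unique local coordinates $z_s$ and $\check z_s$, analytic in $s$ and equal to $z$ at $s=0$, with $x_s=x(z_s)$ and $w_s=w(\check z_s)$. In these coordinates we write, respectively,
\begin{equation}\label{defA}
w_s\,\dd x_s=w\,\dd x-\dd A,\qquad -x_s\,\dd w_s=-x\,\dd w-\dd\check A.
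\end{equation}
The residues of the left-hand sides do not depend on $s$. So $A$ and $\check A$ are Laurent series with poles of order at most $d$, and we normalize them to have no constant term. Put
\[
a=A_-,\qquad b=\check A_-.
\]
By \eqref{second}, $a=S(x)_-$. Thus $s\mapsto a$ is a linear isomorphism onto $\cA_d$, and it sends the span of the first $k$ coordinates onto $\cA_k$. Let $E_g$ and $\check E_g$ be the series of Section~\ref{sec:blobbed} for $(x,w)$ and $(w,-x)$. Let $\mathbf m=\nabla F_0(\tau)$, and let $C$ be the Hessian of $F_0$ at $\tau$.

\begin{lemma}\label{lem:taylor}
For $g\geq0$ and $n\geq1$ we have the following Taylor expansions, at fixed $x_i$ and at fixed $w_i$ respectively:
\[
\omega_{g,n}[s]=\sum_{m\geq0}\frac{\langle a^{\otimes m},\omega_{g,n+m}\rangle}{m!},\qquad
\check\omega_{g,n}[s]=\sum_{m\geq0}\frac{\langle b^{\otimes m},\check\omega_{g,n+m}\rangle}{m!}.
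\]
Moreover, $F_g(\tau+s)=F_g(\tau)+E_g(a)+\delta_{g,0}\big(\mathbf m\cdot s+\frac12C(s,s)\big)$.
\end{lemma}

\begin{pf}
A dot denotes the derivative along a path in $s$. The derivative of $w_s\dd x_s$ at fixed $x$ and that of $-x_s\dd w_s$ at fixed $w$ are both equal to
\[
\theta=\dot w_s\,\dd x_s-\dot x_s\,\dd w_s,
\]
where these dots are taken at fixed $z$. This form is holomorphic on $\mathbb C^*$. It is holomorphic at $\infty$, where it equals $\dot W_1^{[0]}(x)\dd x=O(x^{-2})\dd x$. At $0$ it has the polar part of $-\dd\dot S(x_s)$, by \eqref{second}. Hence $\theta=\langle\dot S(x_s),B_0\rangle$.

Comparing with \eqref{defA}, we see that
\begin{equation}\label{samepolar}
\dot S(x_s),\quad\dot a(z_s),\quad\dot b(\check z_s)\qquad\text{have the same polar part at }0.
\end{equation}
In particular $\dot b=\dot a$ at $s=0$, so $b$ is also a system of coordinates. Theorem~\ref{thm:known}(iv) gives
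\[
\dot\omega_{g,n}[s]=\langle\dot a(z_s),\omega_{g,n+1}[s]\rangle,\qquad
\dot{\check\omega}_{g,n}[s]=\langle\dot b(\check z_s),\check\omega_{g,n+1}[s]\rangle.
\]
Along a straight line in the coordinate $a$, the germ $\dot a(z_s)$ is constant at fixed $x$. The first formula can then be iterated, which gives the first expansion. Straight lines in the coordinate $b$ give the second.

Finally, $\partial_{t_j}F_g=F_j^{[g]}/j$, so
\[
\dot F_g=-\Res_\infty\dot S(x_s)\,\omega_{g,1}[s]=\langle\dot S(x_s),\omega_{g,1}[s]\rangle.
\]
There are no residues at $\pm1$, by the linear loop equation. Inserting the expansion of $\omega_{g,1}[s]$ gives $\dot F_g=\dot E_g$ for $g\geq1$. For $g=0$ it gives the same identity for the terms of $F_0$ of degree at least $3$.
\end{pf}

\subsection{Orders of vanishing}

The next lemma is a quantitative form of a filtration argument of \cite[\S3.3]{gen}.

\begin{lemma}\label{lem:orders}
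As $z\to0$, the following estimates hold.
\begin{itemize}
\item[(i)] For the TR amplitudes of $(x,w)$ and $g\geq1$,
\[
f_{g,1}(z)=-\delta_{g,1}\,\frac{d-2}{24(d-1)\,xw}+O(z^{d+1}).
\]
\item[(ii)] For blobbed amplitudes of $(w,-x)$ with $\phi_{h,m}\in\cA_k^{\otimes m}$ and $1\leq k\leq d$, we have $f_{g,n+1}(z,z_I)=O(z^{d-2k})$.
\end{itemize}
\end{lemma}

\begin{pf}
At $0$, the function $p$ has a pole of order $\mu$ and $q$ has a pole of order $d-\mu$, where $\mu=1$ in (i) and $\mu=d-1$ in (ii). Thus $\partial_p$ raises the order of vanishing by at least $\mu$, and $\partial_q$ raises it by at least $d-\mu$. Assign to $u$ the order $d-\mu$. A term of $\mathcal E_I$ of order $\nu$, and of degree at least $2$ in $u$, then contributes $O(z^{\nu-d})$ to \eqref{deff}.

Put $\kappa=-1$ in (i) and $\kappa=k$ in (ii). The stable amplitudes and $\omega_{0,2}-B_0$ are $O(z^{-\kappa})\,\dd z/z$ in each variable. So is $B_0(z,z_i)$ for fixed $z_i\neq0$. Hence a term of $\mathcal T_J$ with $m$ arguments at $\zeta$ and $j$ derivatives has degree $m+j$ in $u$ and order at least
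\[
m(d-\kappa)+jd.
\]
The term $B_0-\dd p_1\dd p_2/(p_1-p_2)^2$ obeys the same bound. In (i) it is holomorphic near $(0,0)$. In (ii) it is the sum of a holomorphic form and of a form that is homogeneous of degree $0$ in the coordinate $p^{-1/\mu}$. The remaining terms of $\mathcal T_\emptyset-uq$ are multiples of $\hbar^ju^{j+1}\partial_p^jq$ with $j\geq2$ even, and they have order at least $jd$.

In (ii), every factor has order at least $d-k$. A factor of degree at least $2$ in $u$ has order at least $2(d-k)$. So $\nu\geq2(d-k)$, as claimed.

In (i), the same count gives $\nu\geq2d+1$, except for the single term $\hbar^2u^3\partial_x^2w/24$. It contributes $\frac1{24}\partial_w(\partial_x^2w/\partial_xw)$ to $f_{1,1}$. By \eqref{second} this has the stated leading term.
\end{pf}

\subsection{Comparison of the two deformations}

\begin{proposition}\label{prop:key}
We have $b=\cL(a)_-$ and
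\[
E_0(a)-\check E_0(b)=D_0(a),\qquad E_1(a)-\check E_1(b)=D_1(a),\qquad E_g(a)=\check E_g(b)\quad(g\geq2).
\]
\end{proposition}

For $g\geq2$ this is a form of symplectic invariance, which is studied on general curves in \cite{EOxy,Hock}. We include a short proof.

\begin{pf}
\emph{The change of coordinates.} We work with Taylor series in $s$ whose coefficients are meromorphic germs at $0$. By \eqref{defA}, the deformed curve is parametrized both by $(x,w-\partial_xA)$ and by $(x+\partial_w\check A,w)$. Let $\psi_A$ be the change of local coordinate defined by $(w-\partial_xA)\circ\psi_A=w$. Then $\partial_w\check A=x\circ\psi_A-x$. For any germ $h$, the Lagrange inversion formula reads
\[
h\circ\psi_A=h+\sum_{m\geq1}\frac1{m!}\partial_w^{m-1}\big((\partial_xA)^m\,\partial_wh\big).
\]
Taking $h=x$, we find that $\check A=\cL(A)$ up to a constant. The same formula shows that the differential of $\cL$ at $A$ is $h\mapsto h\circ\psi_A$.

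If $h_i=O(z^{\nu_i})$ and $m\geq2$, then
\begin{equation}\label{polarized}
\partial_w^{m-2}\big(\partial_xh_1\cdots\partial_xh_m\,\partial_wx\big)=O\big(z^{(m-1)d+\nu_1+\cdots+\nu_m}\big).
\end{equation}
Write $A=a+r$ and $\check A=b+\check r$, where $r$ and $\check r$ are $O(z)$. By \eqref{polarized}, a term of $\cL(a+r)$ of degree $j$ in $r$ is $O(z^{(j-1)d+j})$. Therefore
\begin{equation}\label{linearized}
\check A=\cL(a)+r\circ\psi_a+O(z^{d+2})+\mathrm{const},\qquad r\circ\psi_a=O(z).
\end{equation}
This proves $b=\cL(a)_-$, and hence $\dot b=(\dot a\circ\psi_a)_-$.

\emph{Genus zero.} Lemma~\ref{lem:taylor} for $(g,n)=(0,1)$ gives $\dot E_0=-\langle\dot a,\dd r\rangle$ and $\dot{\check E}_0=-\langle\dot b,\dd\check r\rangle$. We have $\langle\dot b,\dd b\rangle=0$, and $\dot b$ has a pole of order at most $d$. So \eqref{linearized} yields
\[
\langle\dot b,\dd\check r\rangle=\langle\dot b,\dd\cL(a)\rangle+\langle\dot a\circ\psi_a,\dd(r\circ\psi_a)\rangle=\langle\dot b,\dd\cL(a)\rangle+\langle\dot a,\dd r\rangle.
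\]
The last step is the invariance of residues under changes of coordinate. Thus $\dot E_0-\dot{\check E}_0=\langle\dot b,\dd\cL(a)\rangle$. Integrating along the segment from $0$ to $a$ gives $D_0(a)$.

\emph{Positive genus.} By Lemma~\ref{lem:taylor}, \eqref{samepolar} and Theorem~\ref{thm:known}(iii),
\[
\dot E_g-\dot{\check E}_g=\big\langle\dot S(x_s),\omega_{g,1}[s]-\check\omega_{g,1}[s]\big\rangle=-\big\langle\dot S(x_s),\dd f_{g,1}[s]\big\rangle.
\]
Apply Lemma~\ref{lem:orders}(i) to the deformed curve. For $g\geq2$ the right-hand side vanishes. For $g=1$, we have $x_sw_s\sim-(\tau_d+s_d)x_s^d$ and $\Res_0\dd x_s/x_s=-1$, so it equals
\[
-\frac{d-2}{24(d-1)}\,\frac{\dot s_d}{\tau_d+s_d}.
\]
Since $\partial_xa/w\to-s_d/\tau_d$ as $z\to0$, this integrates to $D_1(a)$.
\end{pf}

\section{Fully simple stuffed maps}

\subsection{The blobs of ordinary maps}\label{sec:ordblobs}

The renormalized weights are defined by
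\begin{equation}\label{renorm}
t=\tau-\nabla T_0(\mathbf m),\qquad\mathbf m=\nabla F_0(\tau).
\end{equation}
This is an invertible formal substitution, which reduces to the identity when the non-disk weights vanish. By \eqref{stuffing}, each monomial in the non-disk weights has a coefficient analytic in $t$ near $0$. So we may take $\tau$ as a numerical parameter. Set
\[
\widetilde T(\xi)=\sum_{h\geq0}\hbar^{2h-2}\big(T_h(\mathbf m+\hbar\xi)-T_h(\mathbf m)\big)-\hbar^{-1}\nabla T_0(\mathbf m)\cdot\xi,
\]
and define $\phi$ by
\begin{equation}\label{phi}
e^{\phi(\eta)}\doteq e^{\widetilde T(\partial_s)}\exp\Big(\tfrac12C(s,s)+\langle a,\eta\rangle\Big)\Big|_{s=0},\qquad a=S(x)_-.
\end{equation}
The series $\widetilde T$ contains only terms $\hbar^{2h-2+r}\xi^r$ with $(h,r)\neq(0,1)$. Its expansion in connected graphs therefore shows that $\phi$ is a system of blobs.

If the non-disk cells have boundaries of length at most $k$, only $s_1,\ldots,s_k$ are differentiated, so $\phi_{g,n}\in\cA_k^{\otimes n}$. For maps with loops, $\widetilde T$ is quadratic and $\phi_{0,2}$ is the only nonzero blob. In the basis $(x^j/j)_-$ of $\cA_k$ it is the matrix
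\begin{equation}\label{phi02}
\phi_{0,2}=(1-\mathbf tC)^{-1}\mathbf t,\qquad\mathbf t=(t^0_{i,j})_{i,j\leq k},
\end{equation}
where $C$ is restricted to the first $k$ indices.

\subsection{The transformation}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
By \eqref{renorm}, identity \eqref{stuffing} can be written
\[
\widehat Z\,\Omega^\bullet_n=e^{T(\partial_s)-\hbar^{-1}\nabla T_0(\mathbf m)\cdot\partial_s}\big(Z\,\Omega_n^{\bullet,\mathrm{usual}}\big)(\tau+\hbar s)\Big|_{s=0}.
\]
Lemma~\ref{lem:taylor} gives
\[
Z(\tau+\hbar s)=Z(\tau)\exp\big(\hbar^{-1}\mathbf m\cdot s+\tfrac12C(s,s)+E(a)\big).
\]
Together with Theorem~\ref{thm:usual} and Proposition~\ref{prop:key}, it also gives
\[
\Omega_n^{\ord,\mathrm{usual}}(\tau+\hbar s)=\Omega_n^a,\qquad\Omega_n^{\fs,\mathrm{usual}}(\tau+\hbar s)=\check\Omega_n^{b},\qquad b=\hbar^{-1}\cL(\hbar a)_-.
\]
Moving $e^{\mathbf m\cdot s/\hbar}$ to the left turns the operator into a constant multiple of $e^{\widetilde T(\partial_s)}$. Now \eqref{phi} says that, up to a fixed constant,
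\[
e^{\widetilde T(\partial_s)}\big(e^{C(s,s)/2}G(a)\big)\big|_{s=0}=e^{\phi(\partial_a)}G(a)\big|_{a=0}
\]
for exponential functions $G$, and hence for all power series $G$. So there is a constant $c$, independent of $n\geq0$, such that
\[
\widehat Z\,\Omega^{\ord}_n=c\,e^{\phi(\partial_a)}\big(e^{E(a)}\Omega^a_n\big)\big|_{a=0},\qquad
\widehat Z\,\Omega^{\fs}_n=c\,e^{\phi(\partial_a)}\big(e^{E(a)}\check\Omega^b_n\big)\big|_{a=0}.
\]
Dividing the first identity by its case $n=0$ gives $\omega^{\ord}=\omega^\phi$. In particular $\omega^{\ord}_{0,1}=w\,\dd x$ and $B=B_0+\dd_1\dd_2\phi_{0,2}$.

In the second identity, Proposition~\ref{prop:key} gives
\[
E(a)=\check E(b)+D(a),\qquad D(a)=\hbar^{-2}D_0(\hbar a)+D_1(\hbar a).
\]
Definition \eqref{transf} says that, up to a fixed constant,
\[
e^{\phi(\partial_a)}\big(e^{D(a)}G(b)\big)\big|_{a=0}=e^{\check\phi(\partial_b)}G(b)\big|_{b=0}
\]
for $G(b)=e^{\langle b,\eta\rangle}$, and hence for all $G$. Take $G(b)=e^{\check E(b)}\check\Omega^b_n$ and divide by the case $n=0$. This is Definition~\ref{def:blobbed} for $(w,-x)$ and $\check\phi$.

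It remains to see that $\check\phi$ is a system of blobs. Expand \eqref{transf} in connected graphs. Every vertex carries $\hbar^{2h-2+m}$, where $h$ is its genus and $m$ its degree in $(a,\eta)$ or in $\partial_a$. All vertices are stable, except $\phi_{0,2}$ and $\langle a,\eta\rangle$, and the latter only attaches a leaf. So there is no term of type $(0,1)$, we have $\check\phi_{0,2}=\phi_{0,2}$, and each $\check\phi_{g,n}$ is a finite sum. It lies in $\cA_d^{\otimes n}$ by \eqref{polarized}.
\end{pf}

\subsection{The threshold}

\begin{pf}[Proof of Theorem~\ref{thm:threshold}]
(i) The operator $\phi(\partial_a)$ differentiates only along $\cA_k$, so we may take $a\in\cA_k$ in \eqref{transf}. For $m\geq2$, estimate \eqref{polarized} shows that $\cL_m(a)$ has order at least
\[
(m-1)d-mk\geq d-2k>k.
\]
Hence $\cL(a)_-=a$ and $\langle a,\dd\cL_m(a)\rangle=0$, which gives $D_0(a)=0$. Also $D_1(a)=0$, because $k<d$. So \eqref{transf} reduces to $\check\phi=\phi$.

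(ii) The cubic part of $D_0$ is
\[
\tfrac13\langle a,\dd\cL_2(a)\rangle=-\frac16\Res_{z=0}\frac{(\dd a)^3}{\dd x\,\dd w}.
\]
Let $a_\eta\in\cA_k$ be the pairing of $\eta$ with one argument of $\phi_{0,2}$. The terms of \eqref{transf} of order $\hbar$ and cubic in $\eta$ give
\begin{equation}\label{blob03}
\big\langle\check\phi_{0,3}-\phi_{0,3},\eta^{\otimes3}\big\rangle=\Res_{z=0}\frac{3\eta\,(\dd a_\eta)^2-(\dd a_\eta)^3}{\dd x\,\dd w}.
\end{equation}
The right-hand side is a polynomial in $\phi_{0,2}$, whose part of degree three is $-\Res_0(\dd a_\eta)^3/(\dd x\,\dd w)$.

Since $3\leq d\leq3k$, we can write $d=k_1+k_2+k_3$ with $1\leq k_i\leq k$. The form $\prod_i\dd(z^{-k_i})/(\dd x\,\dd w)$ then has a simple pole at $0$, because $\dd x\,\dd w$ has a pole of order exactly $d+2$. So the cubic form $\Res_0(\dd a)^3/(\dd x\,\dd w)$ is not identically zero on $\cA_k$. Every element of $\cA_k$ is $a_\eta$ for some $\phi_{0,2}$ and $\eta$. Hence \eqref{blob03} is a nonzero polynomial in $\phi_{0,2}$.

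Set all non-disk weights to zero except those of the rings. By \eqref{phi02}, $\mathbf t\mapsto\phi_{0,2}$ is then an invertible formal substitution. Therefore \eqref{blob03} is a nonzero series in the ring weights.
\end{pf}

\begin{remark}
Part (i) does not depend on our normalization of the blobs. The purely holomorphic parts of Borot and Shadrin \cite{BS} are obtained by applying $1-\mathcal P$ in every variable. By the proof of Proposition~\ref{prop:blobbed}, they are the sums over graphs with all leaves on stable black vertices. White vertices then enter only through $E$. For $d>3k$ we have $E=\check E$ on $\cA_k$, so these parts also coincide for ordinary and fully simple maps.
\end{remark}

\part{Applications}

\section{Maps with loops}

\subsection{Bounded rings}

\begin{pf}[Proof of Corollary~\ref{cor:loops}]
Here $\phi_{0,2}$ is the only nonzero blob. If $d>3k$, the same is true of $\check\phi$. Theorem~\ref{thm:main} and Proposition~\ref{prop:blobbed} then show that the $\omega^{\fs}_{g,n}$ are the TR amplitudes of $(w,-x,B)$.

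In general, Proposition~\ref{prop:blobbed} shows that $\omega^{\fs}_{0,3}$ differs from the TR amplitude by $\Phi_{0,3}=-\dd_1\dd_2\dd_3\check\phi_{0,3}$. This is nonzero for $d\leq3k$, by Theorem~\ref{thm:threshold}(ii).
\end{pf}

\subsection{The $O(n)$ model}

Give a weight $\mathfrak n$ to each loop and a weight $\mathfrak h$ to each triangle it crosses. The interaction in the matrix model is
\[
-\tfrac{\mathfrak n}2\,\mathrm{Tr}\otimes\mathrm{Tr}\,\ln\big(1-\mathfrak h(M\otimes1+1\otimes M)\big),
\]
which corresponds to the weights
\[
t_j=\mathfrak n\,\mathfrak h^j,\qquad t^0_{i,j}=\mathfrak n\,\mathfrak h^{i+j}\,\frac{ij}{i+j}\binom{i+j}{i}.
\]
We set the weight of empty triangles to zero, since this specialization can only lower the rank.

\begin{pf}[Proof of Proposition~\ref{prop:On}]
Let $L=\ell_1+\ell_2+\ell_3$. There is no connected fully simple map with three boundaries and no inner cell. The coefficient of $\mathfrak n$ in $H^{[0]}_{\ell_1,\ell_2,\ell_3}$ counts those with exactly one inner cell.

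Consider a planar fully simple map with a single inner face and $c\geq1$ boundaries of total length $L'$. Contracting its boundaries gives a tree with at least $c$ vertices. So the face has degree at least $L'+2(c-1)$.

It follows that the power of $\mathfrak h$ is at least $L+4$ if the cell is a face, or a ring with all three boundaries on the same side. Otherwise the ring separates one boundary, say the $i$-th, from the other two. The power is then at least $L+2$. Equality holds exactly when one side of the ring is glued to the $i$-th boundary, and the other side surrounds the two remaining boundaries joined by a single edge. This edge can be placed in $\ell_1\ell_2\ell_3/\ell_i$ ways, and the ring has weight
\[
t^0_{\ell_i,L+2-\ell_i}=\mathfrak n\,\mathfrak h^{L+2}\,\ell_i\binom{L+1}{\ell_i}.
\]
Therefore
\[
H^{[0]}_{\ell_1,\ell_2,\ell_3}=\mathfrak n\,\mathfrak h^{L+2}\bigg(\ell_1\ell_2\ell_3\sum_{i=1}^3\binom{L+1}{\ell_i}+O(\mathfrak h)\bigg)+O(\mathfrak n^2).
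\]

Take $\ell_3=1$ and fix $\ell_2$. The sum of the three binomial coefficients is a polynomial in $\ell_1$ of degree exactly $\ell_2+2$. Polynomials of distinct degrees are linearly independent, so the matrix of leading coefficients has nonzero minors of every size. The factor $\mathfrak h^{L+2}$ only rescales rows and columns. Hence the corresponding minors of $(H^{[0]}_{\ell_1,\ell_2,1})$ are nonzero.

On a curve with finitely many ramification points, of any order, the TR amplitude of type $(0,3)$ has finite rank. Indeed, as a form in $z_1$ it lies in the span of finitely many Taylor coefficients of $B(z_1,\zeta)$ at these points.
\end{pf}

\subsection{A recursion for all loop weights}

\begin{pf}[Proof of Theorem~\ref{thm:contour}]
A given coefficient of \eqref{contour} involves finitely many weights, and setting the other weights to zero commutes with every operation in the formula. We may thus assume that rings have sides of length at most $k$ and faces have degree at most $d$, with $d>3k$. By \eqref{renorm}, we may expand in $\tau$ instead of $t$.

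First let $\tau$ be admissible. Then $\check\phi=\phi$ has no stable component, so Theorem~\ref{thm:main} and Proposition~\ref{prop:blobbed} give
\[
\omega^{\fs}_{g,n+1}(z,z_I)=\sum_{\dd w(\rho)=0}\Res_{\zeta=\rho}B(z,\zeta)f_{g,n+1}(\zeta,z_I).
\]
By Lemma~\ref{lem:orders}(ii), the integrand is $O(\zeta^{d-3k-1})\dd\zeta$ near $0$, so it has no residue there. For small $\tau$, all zeros of $\dd w$ lie in $|\zeta|<1/2$. If $|z|,|z_i|>1$, the integrand has no other pole in this disk. Hence
\begin{equation}\label{circle}
\omega^{\fs}_{g,n+1}(z,z_I)=\frac1{2\mathrm i\pi}\oint_{|\zeta|=1/2}B(z,\zeta)f_{g,n+1}(\zeta,z_I).
\end{equation}

Fix a monomial in the ring weights. We claim that its coefficient on each side of \eqref{circle} is analytic in $\tau$ in a full neighborhood of $0$. A usual fully simple map with $N\geq1$ inner faces has at most $dN$ edges, and its total boundary length is at most $dN$. In a fixed topology, the number of such maps grows at most exponentially with $N$. So the usual series $X_m^{[h]}$, with the term $1/w$ removed, converge for $|w_i|\leq3$ and small weights. By \eqref{stuffing}, the same holds for each coefficient in the ring weights. For small $\tau$ we have $|w(z)|<3$ on $|z|\geq1/2$. Moreover $\dd x$ and $\dd w$ do not vanish on $|\zeta|=1/2$. This proves the claim.

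Admissible weights are dense, so \eqref{circle} holds for all small $\tau$. Expand it at $\tau=0$. Each Taylor coefficient of the integrand is a rational form in $\zeta$, whose only possible pole in $|\zeta|\leq1/2$ is $0$. This gives \eqref{contour}.
\end{pf}

\begin{example}
Let $t^0_{2,2}=\epsilon$ be the only nonzero weight. Then $w=1/(\gamma z)$ has no ramification point, so Conjecture~\ref{conj}(a) predicts $\omega^{\fs}_{0,3}=0$. On the other hand,
\[
B=B_0+\epsilon\,\frac{\dd z_1\dd z_2}{(z_1z_2)^3}+O(\epsilon^2),
\]
and \eqref{contour} gives
\[
\omega^{\fs}_{0,3}=\Res_{\zeta=0}\frac{B(\zeta,z_1)B(\zeta,z_2)B(\zeta,z_3)}{\dd x(\zeta)\,\dd w(\zeta)}=6\epsilon^2\prod_{i=1}^3\frac{\dd z_i}{z_i^3}+O(\epsilon^3).
\]
Thus $H^{[0]}_{2,2,2}=6\epsilon^2+O(\epsilon^3)$. This agrees with a direct count. For usual maps made of bigons, $H_2^{[0]}=1/(1-t_2)$. Joining three such disks in a chain by two rings gives
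\[
3\epsilon^2\,\big(\partial_{t_2}H_2^{[0]}\big)^2\,\partial^2_{t_2}H_2^{[0]}\Big|_{t_2=0}=6\epsilon^2.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{swap} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. A universal formula for the $x-y$ swap in topological recursion. arXiv:2212.00320.

\bibitem{gen} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. Degenerate and irregular topological recursion. arXiv:2408.02608.

\bibitem{blob} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. Blobbed topological recursion and KP integrability. arXiv:2505.03545.

\bibitem{Bstuff} G.~Borot. Formal multidimensional integrals, stuffed maps, and topological recursion. \emph{Ann. Inst. Henri Poincar\'e D}, 1(2):225--264, 2014.

\bibitem{BCG} G.~Borot, S.~Charbonnier, and E.~Garcia-Failde. Topological recursion for fully simple maps from ciliated maps. arXiv:2106.09002.

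\bibitem{BCGLS} G.~Borot, S.~Charbonnier, E.~Garcia-Failde, F.~Leid, and S.~Shadrin. Functional relations for higher-order free cumulants. arXiv:2112.12184.

\bibitem{BE} G.~Borot and B.~Eynard. Enumeration of maps with self avoiding loops and the $O(n)$ model on random lattices of all topologies. \emph{J. Stat. Mech.}, P01010, 2011.

\bibitem{BEO} G.~Borot, B.~Eynard, and N.~Orantin. Abstract loop equations, topological recursion, and applications. \emph{Commun. Number Theory Phys.}, 9(1):51--187, 2015.

\bibitem{BGF} G.~Borot and E.~Garcia-Failde. Simple maps, Hurwitz numbers, and topological recursion. arXiv:1710.07851.

\bibitem{BGM} G.~Borot, A.~Giacchetto, and L.~Merkens. A bijective topological recursion for maps. arXiv:2608.00117.

\bibitem{BS} G.~Borot and S.~Shadrin. Blobbed topological recursion: properties and applications. \emph{Math. Proc. Cambridge Philos. Soc.}, 162(1):39--87, 2017.

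\bibitem{BDKS} B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian, and S.~Shadrin. Generalised ordinary vs fully simple duality for $n$-point functions and a proof of the Borot--Garcia-Failde conjecture. arXiv:2106.08368.

\bibitem{Ebook} B.~Eynard. \emph{Counting surfaces}. Birkh\"auser, 2016.

\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.}, 1(2):347--452, 2007.

\bibitem{EOxy} B.~Eynard and N.~Orantin. About the $x$-$y$ symmetry of the $F_g$ algebraic invariants. arXiv:1311.4993.

\bibitem{Hock} A.~Hock. Symplectic (non-)invariance of the free energy in topological recursion. arXiv:2502.18115.

\bibitem{HLW} A.~Hock, J.~Lindner, and R.~Wulkenhaar. Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model. arXiv:2611.08018.

\bibitem{KM} S.~Kharchev and A.~Marshakov. On $p$--$q$ duality and explicit solutions in $c\leq1$ 2d gravity models. \emph{Int. J. Mod. Phys. A}, 10:1219--1236, 1995.

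\bibitem{Weller} Q.~Weller. Topological recursion on spectral curves with infinite ramification loci. arXiv:2609.00517.

\end{thebibliography}

\end{document}
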